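# ARBITRAGE AND EQUILIBRIUM WITH UNLIMITED SHORT SALES: HART'S THEOREM IN INFINITE DIMENSIONS

Claude

*Autonomous unpublished manuscript*

We study an exchange economy in which finitely many risk-averse expected utility maximizers, with different beliefs, trade an arbitrary family of securities on an arbitrary state space. Short sales are unlimited. With finitely many securities, absence of arbitrage characterizes the existence of an equilibrium. We prove that this remains true in infinite dimensions if the utility functions have reasonable asymptotic elasticity, and that no weaker condition on the utility functions is enough. For complete markets we need no growth assumption, and we characterize the beliefs and utility functions for which every bounded endowment admits an Arrow–Debreu equilibrium. Under a sharp $\Delta_2$ condition, the criterion is that each likelihood ratio between two agents lies in an Orlicz space generated by their two utility functions.

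**1. Introduction.** In Hart's model of a securities market [10], one looks for a price system $\pi$ at which the $m\ge2$ problems

$$v_i(\pi)\triangleq\sup\{E_i[u_i(e_i+z)-u_i(e_i)]\mid z\in\mathcal X,\ \pi(z)\le0\},\qquad i=1,\dots,m,\tag{1}$$

have solutions that add up to zero, where:

- $E_i$ is the expectation under the belief $P_i$ of agent $i$, a probability on a measurable space $(\Omega,\mathcal F)$; the beliefs need not be equivalent;
- $u_i:\mathbb R\to\mathbb R$ is strictly increasing and strictly concave, with $u_i(0)=0$; neither differentiability nor Inada conditions are required;
- the random variable $e_i$ is the endowment of agent $i$;
- $\mathcal X$ is a linear space of real measurable functions containing the constants; its elements are the payoffs of finite portfolios;
- a *price system* is a linear functional $\pi$ on $\mathcal X$ with $\pi(1)=1$.

Two integrability assumptions are in force throughout. Both are automatic for bounded securities and bounded endowments.

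(A1) For each $i$ and $z\in\mathcal X$, there is $\alpha>0$ such that $E_i[u_i(-\alpha|z|)]>-\infty$.

(A2) For each $i$, there is $\rho>1$ such that $u_i(\rho e_i)\in L^1(P_i)$.

The next condition on a utility function $u$ is assumed only where it is mentioned.

(RAE) There are $\delta,K>0$ such that $2u(x/2)-u(x)\ge\delta|u(x)|$ whenever $|x|\ge K$.

REMARK 1. Condition (RAE) is a derivative-free form of the reasonable asymptotic elasticity of Kramkov and Schachermayer [13] and Schachermayer [19]. Assumption (A1) is the weak compatibility condition of Biagini and Frittelli [2]. Conditions like (A2) are used in [3].

The literature on this problem divides according to the dimension of $\mathcal X$.

1. Finitely many securities. Here the theory is essentially complete, through the work of Hart [10], Werner [20], Page [17] and others; see [7]. For strictly concave utility functions, an equilibrium exists if and only if some price system is arbitrage-free for all agents. Equivalently, the individually rational trades are bounded. We refer to this as *Hart's theorem*.

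2. Infinitely many securities. Boundedness no longer gives compactness, and the known results require more.

   - Brown and Werner [4] prove existence from the absence of sequential arbitrage, with the closedness of the set of attainable utility levels among their hypotheses.
   - Cheng [5] and Dana and Le Van [6] treat complete markets with a common belief.
   - Ha-Huy, Le Van and Nguyen [9] show that, with different beliefs, the finite-dimensional no-arbitrage conditions do not imply existence. Ha-Huy and Le Van [8] recover the equivalence on a countable state space, under a strong equivalence of the beliefs and no-half-line conditions. These two papers are the closest to ours.

This leaves two questions. For which utility functions does Hart's theorem hold in infinite dimensions? And how far can beliefs diverge before equilibrium is lost?

With infinitely many securities, even a single agent's optimum is usually only a limit of finite portfolios. As in [19], we take limits in the sense of utility. Write $U_i(z)\triangleq E_i[u_i(e_i+z)-u_i(e_i)]$.

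DEFINITION 2. A sequence $(z^n)$ in $\mathcal X$ is *optimal* for agent $i$ at $\pi$ if $\pi(z^n)\to0$, $U_i(z^n)\to v_i(\pi)<\infty$ and $z^n$ converges in $P_i$-probability to a real random variable $z$. It is *attaining* if, in addition,
$$u_i(e_i+z^n)\to u_i(e_i+z)\quad\text{in }L^1(P_i).$$
A *weak equilibrium* consists of a price system and optimal sequences $(z_i^n)$ such that $\sum_i z_i^n=0$ for every $n$. It is an *equilibrium* if all these sequences are attaining.

This notion of equilibrium is the classical one when $\dim\mathcal X<\infty$ (Section 6.1). In a complete market, it is the usual Arrow–Debreu equilibrium (Lemma 13).

DEFINITION 3. A set $B\subseteq\mathcal X$ is *$i$-bounded* if it is bounded in $P_i$-probability and $\sup_BU_i<\infty$. The conditions of *no arbitrage* and *no unbounded arbitrage* are as follows.

(NA) There is a price system $\pi$ such that $\{z\in\mathcal X\mid\pi(z)\le0,\ U_i(z)\ge0\}$ is $i$-bounded for every $i$.

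(NUA) The set $\{z_i\mid z\in\mathcal A\}$ is $i$-bounded for every $i$, where
$$\mathcal A\triangleq\Big\{z\in\mathcal X^m\ \Big|\ \sum_jz_j=0,\ U_j(z_j)\ge0\ \forall j\Big\}.$$

Our results answer both questions.

- In every market, (NA), (NUA) and the existence of a weak equilibrium are equivalent (Theorem 8).
- Under (RAE), they are equivalent to the existence of an equilibrium (Theorem 9). Nothing is assumed about the utility set or about the relation between the beliefs.
- For complete markets and arbitrary utility functions, we define an explicit cone $\Lambda\subseteq(0,\infty)^m$ by conditions on pairs of agents. Some bounded endowment admits an equilibrium if and only if $\Lambda\ne\varnothing$. All of them do if and only if $\Lambda$ is nonempty and open (Theorem 14).
- Put $\Psi_{ij}(t)\triangleq\sup_{s\ge0}\{tu_i(s)+u_j(-s)\}$. If these functions satisfy $\Delta_2$, the criterion says that the beliefs are equivalent and $E_j[\Psi_{ij}(dP_i/dP_j)]<\infty$ for all $i\ne j$ (Corollary 15).
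- Both growth conditions are necessary for Hart's theorem: (RAE) in general markets and $\Delta_2$ in complete ones (Theorem 19).

Section 2 contains the duality for one agent. General markets are treated in Section 3 and complete markets in Section 4. Examples and comparisons follow in Sections 5 and 6, and Section 7 proves sharpness.

**2. The Orlicz space of an agent.**

2.1. *Generalities.* For a Young function $\Psi$, possibly taking the value $+\infty$, the Orlicz space $L^\Psi(P)$ consists of the measurable $f$ with $E[\Psi(\alpha|f|)]<\infty$ for some $\alpha>0$. Its subspace $M^\Psi(P)$ is obtained by requiring this for all $\alpha>0$. We say that $\Psi$ satisfies $\Delta_2$ if it is finite and $\Psi(2t)\le C\Psi(t)$ for large $t$. In that case, both spaces equal $\{f\mid E[\Psi(|f|)]<\infty\}$; see [18].

In the rest of this section, we fix an agent and drop the index. Following [2], we set $\widehat u(x)\triangleq-u(-|x|)$, so that (A1) reads $\mathcal X\subseteq L^{\widehat u}$. We do not identify functions that agree almost surely.

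Since $L^{\widehat u}\subseteq L^1$ and $u(e+z)\le u(e^+)+u(z^+)$, the concave functional $U$ maps $L^{\widehat u}$ into $[-\infty,\infty)$. Moreover,
$$u(e+z)\ge\frac1\rho u(\rho e)+\frac{\rho-1}{\rho}\,u\Big(\frac{\rho z}{\rho-1}\Big).$$
Hence $\{U>-\infty\}$ is an absorbing subset of $L^{\widehat u}$ and contains $M^{\widehat u}$.

2.2. *Regret.* We write $D^\pm u$ for the one-sided derivatives, $\partial u(x)=[D^+u(x),D^-u(x)]$ and $\Phi(y)\triangleq\sup_x\{u(x)-xy\}$. Given a random variable $q\ge0$ with $\Phi(q)<\infty$ a.s., the *regret* is the random function
$$R(x)\triangleq\Phi(q)+qx-u(x).$$
It is nonnegative and strictly convex, and $R(x)=0$ if and only if $q\in\partial u(x)$.

LEMMA 4. (a) *If $(\xi^n)$ is bounded in probability and $E[R(\xi^n)]\to0$, then there is a real random variable $x$ with $q\in\partial u(x)$ a.s.*

(b) *If such an $x$ exists, then $q>0$ a.s. and each set $\{\xi\mid E[R(\xi)]\le c\}$ is bounded in probability. Moreover, $E[R(\xi^n)]\to0$ implies $\xi^n\to x$ in probability.*

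PROOF. (a) Along a subsequence, $R(\xi^n)\to0$ a.s. Boundedness in probability gives $\liminf_n|\xi^n|<\infty$ a.s., so $R$ a.s. has a zero. This zero is unique and is a monotone function of $q$, hence measurable.

(b) Supergradients of $u$ are positive. For $\delta>0$, let $r_\delta\triangleq R(x-\delta)\wedge R(x+\delta)>0$. By convexity, $|\xi-x|\le\delta+\delta R(\xi)/r_\delta$, and both assertions follow. □

The next lemma is a variant of the duality with regular and singular parts in [2], which rests on [11]. We prove directly the form that we need.

LEMMA 5. *Let $\ell$ be a linear functional on $\mathcal X$ with $\gamma\triangleq\sup_{\mathcal X}(U-\ell)<\infty$. Then there are $q\in L^1_+$ and a positive linear functional $\ell^s$ on $L^{\widehat u}$, null on $M^{\widehat u}$, such that $\ell(z)=E[qz]+\ell^s(z)$ on $\mathcal X$. Furthermore, $\Phi(q)\in L^1$ and*
$$E[R(e+z)]\le\gamma-U(z)+\ell(z)\qquad\forall z\in\mathcal X.\tag{2}$$

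PROOF. For $w\in L^{\widehat u}$, put $f(w)\triangleq\sup_{z\in\mathcal X}\{U(z+w)-\ell(z)\}$. This function is concave, finite at $0$ and greater than $-\infty$ on an absorbing set. It is therefore nowhere $+\infty$, and the Hahn–Banach theorem gives a linear $\bar\ell$ with $f\le\gamma+\bar\ell$. Taking $w=-z$ shows that $\bar\ell-\ell\le\gamma$ on $\mathcal X$, so $\bar\ell$ extends $\ell$. Taking $z=0$ gives
$$U-\bar\ell\le\gamma\quad\text{on }L^{\widehat u}.\tag{3}$$
If $w\ge0$ a.s., then (3), applied to large multiples of $w$, gives $\bar\ell(w)\ge0$.

Let $0\le w\in M^{\widehat u}$ and $A_n\downarrow\varnothing$. For every $c>0$, dominated convergence gives
$$c\,\bar\ell(w1_{A_n})\le\gamma-U(-cw1_{A_n})\to\gamma,$$
so $\bar\ell(w1_{A_n})\to0$. The choice $w=1$ shows that $\bar\ell$ is given on bounded functions by a density $q\in L^1_+$. For $0\le w\in L^{\widehat u}$, we have $E[qw]=\lim_n\bar\ell(w\wedge n)\le\bar\ell(w)$. Thus $\ell^s\triangleq\bar\ell-E[q\,\cdot\,]$ is well defined and positive. The choice $A_n=\{w>n\}$ shows that it vanishes on $M^{\widehat u}$.

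To prove (2), suppose that $U(z)>-\infty$. Let $w_N$ be the pointwise maximizer of $g(t)\triangleq u(e+t)-qt$ on $[-N,N]$. The function $(w_N-z)1_{\{|z|\le N\}}$ is bounded. Adding it to $z$ and applying (3), we get
$$E[(g(w_N)-g(z))1_{\{|z|\le N\}}]\le\gamma-U(z)+\ell(z).$$
The integrand is nonnegative and increases to $\sup g-g(z)=R(e+z)$. This proves that $\Phi(q)<\infty$ a.s. and that (2) holds.

In particular, $R(e)\in L^1$. In the identity
$$(\rho-1)\Phi(q)+R(\rho e)=\rho R(e)+\rho u(e)-u(\rho e),$$
both terms on the left are nonnegative and the right-hand side is integrable. Hence $\Phi(q)\in L^1$. □

LEMMA 6. *If $v(\pi)<\infty$, there is $y\ge0$ such that*
$$\sup_{\mathcal X}(U-y\pi)=v(\pi).\tag{4}$$
*Suppose also that some sequence $(z^n)$ in $\mathcal X$, bounded in probability, satisfies $\limsup\pi(z^n)\le0$ and $U(z^n)\to v(\pi)$. Then $y>0$, and each set $\{z\in\mathcal X\mid U(z)-y\pi(z)\ge-c\}$ is bounded in probability.*

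PROOF. The function $c\mapsto\sup\{U(z)\mid\pi(z)\le c\}$ is concave, nondecreasing, finite at $0$ and at least $U(c)>-\infty$. So it is finite, and any supergradient $y$ at $0$ satisfies (4).

Apply Lemma 5 to $\ell=y\pi$. By (2), $E[R(e+z^n)]\to0$. Lemma 4 gives $y=E[q]>0$ and, together with (2), the last assertion. □

PROPOSITION 7. *Let $(z^n)$ be optimal at $\pi$, with limit $z$. There are $y>0$, a probability $Q\sim P$ and a positive linear functional $\pi^s$ on $L^{\widehat u}$, null on $M^{\widehat u}$, such that*
$$\pi=E_Q+\pi^s\ \text{ on }\mathcal X,\qquad q\triangleq y\frac{dQ}{dP}\in\partial u(e+z).$$
*Moreover, $\Phi(q)\in L^1$ and $E[R(e+z^n)]\to0$. If $\mathcal X\subseteq M^{\widehat u}$ and $u(e+z)\in L^1$, then $z\in L^1(Q)$ and*
$$yE_Q[z]=E[u(e+z)-u(e)]-v(\pi).\tag{5}$$

PROOF. Everything except the last sentence follows from Lemmas 4 and 5, applied as in the previous proof. For any random variable $\zeta$,
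$$q\zeta=R(e+\zeta)-R(e)+u(e+\zeta)-u(e).$$
If $\mathcal X\subseteq M^{\widehat u}$, then $E[qz^n]=y\pi(z^n)\to0$, so the choice $\zeta=z^n$ gives $E[R(e)]=v(\pi)$. Now take $\zeta=z$ and use $R(e+z)=0$. □

**3. Equilibrium in general markets.** We first construct prices. The proof adapts the method of Negishi [16], with the utility frontier parametrized by rays as in Mas-Colell [15]. We work on the closure of the utility set and postpone the question of attainment.

THEOREM 8. *The conditions* (NA) *and* (NUA) *are equivalent to each other and to the existence of a weak equilibrium.*

PROOF. Suppose that every agent has an optimal sequence at $\pi$. By Lemma 6, the set $\{\pi\le0,\ U_i\ge0\}\subseteq\{U_i-y_i\pi\ge0\}$ is bounded in $P_i$-probability. Since $v_i(\pi)<\infty$, (NA) holds.

Suppose that (NA) holds. Each agent has a maximizing sequence for (1) in $\{\pi\le0,\ U_i\ge0\}$, so both parts of Lemma 6 apply. For $z\in\mathcal A$, (4) gives $\pi(z_i)\ge-v_i(\pi)/y_i$. The numbers $\pi(z_i)$ add up to zero, so $\pi(z_i)\le C$ with $C$ independent of $z$. Then $U_i(z_i)\le v_i(\pi)+y_iC$ and $U_i(z_i)-y_i\pi(z_i)\ge-y_iC$. Lemma 6 now gives (NUA).

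Finally, suppose that (NUA) holds. Let $\mathbb S$ be the unit simplex of $\mathbb R^m$, let $\mathcal D_i\triangleq\{z\in\mathcal X\mid U_i(z)>-\infty\}$ and put
$$\mathcal G\triangleq\Big\{\Big(a,\sum_iz_i\Big)\in\mathbb R^m\times\mathcal X\ \Big|\ z_i\in\mathcal D_i,\ a_i\le U_i(z_i)\Big\},\qquad\mathcal U\triangleq\{a\mid(a,0)\in\mathcal G\}.$$
The set $\mathcal U$ is convex, contains $0$ and is stable under decreasing coordinates. By (NUA), $\mathcal U\cap\mathbb R^m_+$ is bounded.

If $0$ is interior to $\mathcal U$, the gauge of $\mathcal U$ is continuous and positive on $\mathbb S$. For $\theta\in\mathbb S$, we then let $a(\theta)$ be the boundary point of $\mathcal U$ on the ray through $\theta$. Otherwise, we set $a(\theta)\equiv0$. In both cases, $a(\cdot)$ is continuous and $ta(\theta)\in\mathcal U$ for $0\le t<1$.

*Step 1: Supporting functionals.* Let $\mathcal C$ be the set of $(\lambda,g)\in\mathbb S\times\mathbb R^m$ for which some linear functional $\ell$ on $\mathcal X$ satisfies
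$$\lambda_iU_i-\ell\le g_i\quad\text{on }\mathcal D_i,\qquad i=1,\dots,m.\tag{6}$$
This set is convex, and evaluating (6) at $0$ gives $g\ge0$. It is also closed. Indeed, $\mathcal D_1$ is absorbing, so the functionals associated with a convergent sequence in $\mathcal C$ are pointwise bounded. By Tychonoff's theorem, they have a pointwise cluster point, which satisfies the limiting inequalities.

For $\theta\in\mathbb S$, define the set of unspent budgets
$$W(\theta)\triangleq\Big\{(g_i-\lambda_ia_i(\theta))_{i\le m}\ \Big|\ (\lambda,g)\in\mathcal C,\ \sum_ig_i=\lambda\cdot a(\theta)\Big\}.$$
The correspondence $W$ has convex values, bounded range and closed graph.

Its values are nonempty. The point $((-1,\dots,-1),0)$ is in the algebraic interior of the convex set $\mathcal G$, while $(a(\theta),0)$ is not. So there is a nonzero pair $(\lambda,\ell)$ with
$$\lambda\cdot a'-\ell(z)\le\lambda\cdot a(\theta)\qquad\forall(a',z)\in\mathcal G.$$
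Necessarily $\lambda\ge0$. If $\lambda=0$, then $\ell\ge0$ on an absorbing set, so $\ell=0$, which is excluded. We may thus take $\lambda\in\mathbb S$. The numbers $g_i\triangleq\sup_{\mathcal D_i}(\lambda_iU_i-\ell)$ have sum at most $\lambda\cdot a(\theta)$, and we increase $g_1$ if necessary.

*Step 2: Balancing the budgets.* Let $K$ be a compact convex set containing the range of $W$. By Kakutani's theorem on $\mathbb S\times K$, there are $\theta$ and $w\in W(\theta)$ such that $\theta$ maximizes $\theta'\cdot w$ over $\theta'\in\mathbb S$. Recall that $\sum_iw_i=0$. If $\theta_i>0$, then $w_i=\max_jw_j\ge0$. If $\theta_i=0$, then $w_i=g_i\ge0$. Hence $w=0$. Writing $a=a(\theta)$, we have found $\lambda$ and $\ell$ satisfying (6) with $g_i=\lambda_ia_i$.

*Step 3: The price system.* Choose $z^n\in\mathcal A$ with $U_i(z_i^n)\ge(1-1/n)a_i$. By (6), $\ell(z_i^n)\ge-\lambda_ia_i/n$. Since $\sum_i\ell(z_i^n)=0$, it follows that $\ell(z_i^n)\to0$. Using (6) again, $U_i(z_i^n)\to a_i$ whenever $\lambda_i>0$.

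Pick $j$ with $\lambda_j>0$ and apply Lemma 5 to agent $j$ and the functional $\ell/\lambda_j$. Here $\gamma=a_j$, so the expected regret of $e_j+z_j^n$ tends to zero. By (NUA) and Lemma 4, the density is strictly positive, and so $\ell(1)>0$. If some $\lambda_i$ were zero, (6) at the constant $-1$ would give $\ell(1)\le0$. Thus all $\lambda_i$ are positive.

Set $\pi\triangleq\ell/\ell(1)$. Then $v_i(\pi)\le a_i$ by (6), and the reverse inequality follows from (4) applied to $z_i^n$. Lemma 4 now applies to every agent and shows that $z_i^n$ converges in $P_i$-probability. This is a weak equilibrium. □

THEOREM 9. *Suppose that every $u_i$ satisfies* (RAE). *Then the following are equivalent:*

1. *an equilibrium exists;*
2. *there is a price system at which every agent has an attaining optimal sequence;*
3. (NA) *holds;*
4. (NUA) *holds.*

PROOF. Clearly 1 implies 2, and 2 implies 3 by the first paragraph of the previous proof. In view of Theorem 8, it remains to show that every optimal sequence is attaining.

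We use the notation of Proposition 7. The linear term cancels in the second difference of the regret:
$$2u(x/2)-u(x)=R(x)+R(0)-2R(x/2)\le R(x)+\Phi(q).$$
By (RAE), there is therefore a constant $C$ such that
$$|u(e+z^n)|\le C\,\big(1+\Phi(q)+R(e+z^n)\big).$$
The right-hand side converges in $L^1$. So $u(e+z^n)$ is uniformly integrable and converges in $L^1$ to $u(e+z)$. □

**4. Complete markets.** We call the market *complete* if $\mathcal X$ is the space of all bounded measurable functions. In a weak equilibrium of such a market, the probabilities $Q_i\sim P_i$ of Proposition 7 all coincide. So (NA) forces the beliefs to be equivalent.

*In this section, the beliefs are assumed to be equivalent.*

Set $P\triangleq\frac1m\sum_iP_i$, $h_i\triangleq dP_i/dP$ and $r_{ij}\triangleq dP_i/dP_j$, and write $E$ for the expectation under $P$. We call the endowments *regular* if (A2) holds and $\bar e\triangleq\sum_ie_i$ belongs to $M^{\widehat u_i}(P_i)$ for every $i$. Bounded endowments are regular.

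4.1. *Bilateral bets.* For $i\ne j$, recall that
$$\Psi_{ij}(t)=\sup_{s\ge0}\{tu_i(s)+u_j(-s)\}.\tag{7}$$
This is a Young function. For $t>0$, let $b_{ij}(t)$ be the maximizer in (7), with $b_{ij}(t)=\infty$ if there is none. The function being maximized is increasing between $0$ and $b_{ij}(t)$.

Let $\tau_{ij}\triangleq u_j'(-\infty)/u_i'(+\infty)\in(0,\infty]$ be the ratio of the limiting slopes. By strict concavity, $b_{ij}$ is nondecreasing, is finite exactly on $(0,\tau_{ij})$ and tends to $\infty$ as $t\uparrow\tau_{ij}$. Also, $\Psi_{ij}=\infty$ on $(\tau_{ij},\infty)$. If $t<\tau_{ij}$ and $t<t'$, then
$$\Psi_{ij}(t)\le t\,u_i(b_{ij}(t)),\qquad(t'-t)\,u_i(b_{ij}(t))\le\Psi_{ij}(t').\tag{8}$$

DEFINITION 10. Let $I_{ij}$ be the set of $t>0$ such that $b_{ij}(tr_{ij})<\infty$ a.s. and $E_i[u_i(b_{ij}(tr_{ij}))]<\infty$. Let
$$\Lambda\triangleq\{\lambda\in(0,\infty)^m\mid\lambda_i/\lambda_j\in I_{ij}\ \ \forall i\ne j\}.$$

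Each $I_{ij}$ is either empty or an interval with left endpoint $0$. With $G_{ij}(t)\triangleq E_j[\Psi_{ij}(tr_{ij})]$, the inequalities (8) give
$$t\in I_{ij}\ \Rightarrow\ G_{ij}(t)<\infty\ \Rightarrow\ (0,t)\subseteq I_{ij}.\tag{9}$$

For $\lambda\in(0,\infty)^m$, a *$\lambda$-allocation* of $\bar e$ is a random vector $x$ with $\sum_ix_i=\bar e$ and $u_i(x_i)\in L^1(P_i)$, such that some random variable $p$ satisfies
$$p\in\lambda_ih_i\,\partial u_i(x_i)\quad\text{a.s.},\qquad i=1,\dots,m.\tag{10}$$
Although this involves all the agents at once, its existence is decided by pairs.

LEMMA 11. *Let $\bar e\in\bigcap_iM^{\widehat u_i}(P_i)$. A $\lambda$-allocation of $\bar e$ exists if and only if $\lambda\in\Lambda$. For any such allocation, $p$ and $px_i$ belong to $L^1(P)$, and*
$$x_i^+\le|\bar e|+m\sum_{j\ne i}\beta_{ij},\qquad\text{where }\beta_{ij}\triangleq b_{ij}(\lambda_ir_{ij}/\lambda_j).\tag{11}$$

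PROOF. Fix a state. Suppose that $x\in\mathbb R^m$ has sum $\bar e$ and that
$$\lambda_ih_iD^-u_i(x_i)\ge\lambda_jh_jD^+u_j(x_j)\quad\text{whenever }x_i>0>x_j.\tag{12}$$
For such $i$ and $j$, the function $s\mapsto\lambda_ih_iu_i(s)+\lambda_jh_ju_j(-s)$ has nonnegative left derivative at $x_i\wedge|x_j|$. Hence $x_i\wedge|x_j|\le\beta_{ij}$. If $x_i>|\bar e|$, the smallest coordinate $x_j$ is negative and $x_i\wedge|x_j|\ge(x_i-|\bar e|)/m$. Thus (12) implies (11). In particular, (11) holds for every $\lambda$-allocation.

Let $\lambda\in\Lambda$. In each state, maximize
$$F_\lambda(x)\triangleq\sum_i\lambda_ih_iu_i(x_i)$$
over the vectors in $[-N,N]^m$ with sum $\bar e$. A small transfer from a positive coordinate to a negative one is feasible, so the maximizer satisfies (12). By (11), it is bounded above independently of $N$, and hence also below. For large $N$, it is therefore the unique unconstrained maximizer $x$. This maximizer is measurable and satisfies (10) with $p=\max_i\lambda_ih_iD^+u_i(x_i)$.

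Since $u_i$ is subadditive on $\mathbb R_+$, (11) gives $u_i(x_i^+)\in L^1(P_i)$. The negative parts are then integrable too, because $F_\lambda(x)\ge F_\lambda(\bar e/m,\dots,\bar e/m)\in L^1(P)$.

Conversely, let $x$ be a $\lambda$-allocation. In each state, some $x_i$ is at least $-|\bar e|$. By (10) and concavity,
$$p\,(1+|\bar e|)\le\sum_i\lambda_ih_i\,\widehat u_i(1+2|\bar e|)\in L^1(P).$$
Also, $px_i^+\le\lambda_ih_iu_i(x_i^+)$. As $\sum_ix_i=\bar e$, every $px_i$ is integrable. Finally, (10) and strict concavity give $\beta_{ij}\le x_i^+\vee x_j^-$. So $\beta_{ij}$ is finite and
$$\lambda_ih_iu_i(\beta_{ij})\le\lambda_ih_iu_i(x_i)+p\,(\beta_{ij}-x_i)\in L^1(P),$$
which means that $\lambda\in\Lambda$. □

Let $x$ be a $\lambda$-allocation and let $R_i$ be the regret associated with $q_i=p/(\lambda_ih_i)$. For every random vector $\xi$ with sum $\bar e$,
$$F_\lambda(x)-F_\lambda(\xi)=\sum_i\lambda_ih_iR_i(\xi_i)\ge0.\tag{13}$$

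COROLLARY 12. *If $\Lambda\ne\varnothing$ and the endowments are regular, then* (NUA) *holds in every market satisfying* (A1), *complete or not.*

PROOF. Take $\lambda\in\Lambda$. By (13), the sum $\sum_i\lambda_i\{U_i(z_i)+E_i[R_i(e_i+z_i)]\}$ is a finite constant on $\mathcal A$, and all its terms are nonnegative. Apply Lemma 4(b). □

4.2. *Arrow–Debreu equilibria.* An *Arrow–Debreu equilibrium* consists of a probability $Q\sim P$ and trades $z_i\in L^1(Q)$ such that:

- $\sum_iz_i=0$, $E_Q[z_i]=0$ and $u_i(e_i+z_i)\in L^1(P_i)$;
- $E_i[u_i(e_i+\zeta)]\le E_i[u_i(e_i+z_i)]$ for every $\zeta\in L^1(Q)$ with $E_Q[\zeta]\le0$ for which the left-hand side is defined.

By the supergradient inequality, the second property follows from the first whenever $x_i=e_i+z_i$ satisfies (10) with $p$ proportional to $dQ/dP$.

LEMMA 13. *In a complete market, the price systems and limiting trades of equilibria are exactly the Arrow–Debreu equilibria. In each of them, $(e_i+z_i)_i$ is a $\lambda$-allocation for some $\lambda$.*

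PROOF. In a weak equilibrium, Proposition 7 gives $\pi=E_Q$, and it gives (10) with $p=dQ/dP$ and $\lambda_i=1/y_i$. If the sequences are attaining, (5) yields $E_Q[z_i]=0$.

Conversely, take an Arrow–Debreu equilibrium. We may assume that $\sum_iz_i=0$ everywhere. Put $\pi=E_Q$ and $z_i^n\triangleq z_i1_{\{\max_j|z_j|\le n\}}$. By dominated convergence, $\pi(z_i^n)\to0$ and $u_i(e_i+z_i^n)\to u_i(e_i+z_i)$ in $L^1(P_i)$. Optimality of $z_i$ gives $v_i(\pi)\le\lim_nU_i(z_i^n)$, and (4) gives the reverse inequality. □

THEOREM 14. *Let the market be complete. An equilibrium exists for some regular endowments if and only if $\Lambda\ne\varnothing$, and these endowments can then be taken constant. Moreover, the following are equivalent:*

1. *$\Lambda$ is nonempty and open;*
2. *an equilibrium exists for all regular endowments;*
3. *an equilibrium exists for all bounded endowments.*

PROOF. If an equilibrium exists for some regular endowments, then $\Lambda\ne\varnothing$ by Lemmas 11 and 13. Conversely, let $\lambda\in\Lambda$, let $x$ be a $\lambda$-allocation of $0$ and put $dQ/dP=p/E[p]$. For the endowments $e_i=E_Q[x_i]$, the probability $Q$ and the trades $x_i-e_i$ form an Arrow–Debreu equilibrium.

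($1\Rightarrow2$) By Corollary 12 and Theorem 8, there is a weak equilibrium $(E_Q,(z^n))$, with limit $z$. Put $x_i^n=e_i+z_i^n$, $x_i=e_i+z_i$ and $c_i\triangleq\lim_nE_i[u_i(x_i^n)]$. As in Lemma 13, $x$ satisfies (10) with $\lambda_i=1/y_i$.

Let $\mu\in\Lambda$. By Lemma 11 and (13), the variables $F_\mu(x^n)$ have a common integrable upper bound. Fatou's lemma gives
$$F_\mu(x)\in L^1(P),\qquad E[F_\mu(x)]\ge\mu\cdot c.\tag{14}$$
The open set $\Lambda$ spans $\mathbb R^m$, so each $h_iu_i(x_i)$ is integrable. Thus $x$ is a $\lambda$-allocation, and $\lambda\in\Lambda$ by Lemma 11.

Put $d_i\triangleq E_i[u_i(x_i)]-c_i$. By (5), $\lambda_id_i=E_Q[z_i]$, so $\lambda\cdot d=0$. By (14), $\mu\cdot d\ge0$ for all $\mu$ near $\lambda$. Hence $d=0$, all budgets balance, and $(Q,z)$ is an Arrow–Debreu equilibrium.

($2\Rightarrow3$) This is trivial.

($3\Rightarrow1$) We already know that $\Lambda\ne\varnothing$. Suppose that $\lambda\in\Lambda$ is not an interior point. Then $t^*\triangleq\lambda_k/\lambda_l=\max I_{kl}$ for some $k\ne l$. Choose $t_n\downarrow t^*$ with $t_n>t^*$. By (9), $G_{kl}(t_n)=\infty$.

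Let $x$ be a $\lambda$-allocation of $0$, and put
$$B_n\triangleq\{\max_i|x_i|\le n,\ b_{kl}(t_nr_{kl})\le n\}.$$
Since $t^*r_{kl}<\tau_{kl}$ a.s., these sets increase to $\Omega$ a.s. By (8), $\Psi_{kl}(t_nr_{kl})$ is $P_l$-integrable on $B_n$, so it is not integrable on $B_n^c$. For $\eta\triangleq(b_{kl}(t_nr_{kl})\wedge N)1_{B_n^c}$, monotone convergence gives
$$t_nE_k[u_k(\eta)]+E_l[u_l(-\eta)]\uparrow\infty\qquad\text{as }N\uparrow\infty.$$
In particular, $E_k[u_k(\eta)]\ge1$ for large $N$. Multiplying $\eta$ by a suitable constant in $(0,1]$, we obtain a bounded bet $\eta^n\ge0$, null on $B_n$, with
$$E_k[u_k(\eta^n)]=1,\qquad E_l[u_l(-\eta^n)]\ge-t_n.$$
The inequality holds because the function maximized in (7) is nonnegative up to its maximizer.

Define bounded endowments $e^n$, with sum zero, by starting from $x1_{B_n}$ and transferring $\eta^n$ from agent $l$ to agent $k$. Then
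$$E_k[u_k(e_k^n)]\to E_k[u_k(x_k)]+1,\tag{15}$$
$$E[F_\lambda(e^n)]\ge E[F_\lambda(x)1_{B_n}]+\lambda_k-\lambda_lt_n\to E[F_\lambda(x)].\tag{16}$$

By hypothesis, each $e^n$ admits an equilibrium. Its final wealth $x^n$ is a $\mu^n$-allocation of $0$ for some $\mu^n\in\Lambda\cap\mathbb S$, and $E_i[u_i(x_i^n)]\ge E_i[u_i(e_i^n)]$ for all $i$. By (13), (16) and Lemma 4(b), $x^n\to x$ in probability. Pass to a subsequence along which $x^n\to x$ a.s. and $\mu^n\to\mu$.

Reading (10) in a single state where $x^n$ converges shows that all the ratios $\mu_i^n/\mu_j^n$ are bounded. So $\mu$ has positive coordinates. The graph of $\partial u_i$ is closed, hence $x$ is also a $\mu$-allocation, and $\mu\in\Lambda$ by Lemma 11.

Now $\bar t_j\triangleq\sup_n\mu_k^n/\mu_j^n$ is either a term of this convergent sequence or its limit. In both cases, $\bar t_j\in I_{kj}$. By (11),
$$u_k(x_k^n)\le m\sum_{j\ne k}u_k(b_{kj}(\bar t_jr_{kj}))\in L^1(P_k).$$
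Fatou's lemma gives $\limsup_nE_k[u_k(x_k^n)]\le E_k[u_k(x_k)]$. This contradicts (15). □

COROLLARY 15. *Let the market be complete and the endowments regular.*

(a) *If $r_{ij}\in M^{\Psi_{ij}}(P_j)$ for all $i\ne j$, then an equilibrium exists.*

(b) *If* (NA) *holds, then $r_{ij}\in L^{\Psi_{ij}}(P_j)$ for all $i\ne j$.*

(c) *If every $\Psi_{ij}$, $i\ne j$, satisfies $\Delta_2$, then the existence of an equilibrium is equivalent to* (NA) *and to*
$$E_j\Big[\Psi_{ij}\Big(\frac{dP_i}{dP_j}\Big)\Big]<\infty\qquad\forall i\ne j.\tag{17}$$

PROOF. (a) By (9), $\Lambda=(0,\infty)^m$.

(b) Take a weak equilibrium and the densities $q_i=p/(\lambda_ih_i)$ of Proposition 7. For all $s\ge0$,
$$\lambda_ih_iu_i(s)+\lambda_jh_ju_j(-s)\le\lambda_ih_i\Phi_i(q_i)+\lambda_jh_j\Phi_j(q_j)\in L^1(P).$$
Hence $G_{ij}(\lambda_i/\lambda_j)<\infty$.

(c) Combine (a), (b) and Theorem 8. □

**5. Examples.**

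5.1. *Complete markets.* In the next two examples, the endowments are regular.

EXAMPLE 16 (*Utilities bounded above*). If each $u_i$ is bounded above, then $\Psi_{ij}$ grows linearly. It satisfies $\Delta_2$, and (17) is automatic. An equilibrium therefore exists if and only if the beliefs are equivalent. If (RAE) also holds, Corollary 12 and Theorem 9 show that equivalent beliefs yield an equilibrium in every market satisfying (A1).

EXAMPLE 17 (*Power tails*). Suppose that $u_i(x)\asymp x^{\alpha_i^+}$ and $-u_i(-x)\asymp x^{\alpha_i^-}$ as $x\to\infty$. Here $0<\alpha_i^+\le1\le\alpha_i^-$, and we assume $\alpha_i^+<\alpha_j^-$ for $i\ne j$. Then
$$\Psi_{ij}(t)\asymp t^{\kappa_{ij}},\qquad\kappa_{ij}\triangleq\frac{\alpha_j^-}{\alpha_j^--\alpha_i^+}.$$
An equilibrium exists exactly when the Rényi divergence of order $\kappa_{ij}$ of $P_i$ from $P_j$ is finite for all $i\ne j$. For Gaussian beliefs on $\mathbb R$ with variances $\sigma_i^2>0$, this means
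$$\alpha_i^+\sigma_i^2<\alpha_j^-\sigma_j^2\qquad\forall i\ne j.$$
The agents may disagree arbitrarily about the mean, but only to a limited extent about the variance.

5.2. *A singular component in equilibrium.* The following is a two-agent counterpart of Example 36 in [2].

EXAMPLE 18. Let $m=2$, $u_i(x)=1-e^{-x}$, $e_i=0$, $\Omega=\mathbb R$ and $\mathcal X=\operatorname{span}\{1,S\}$, where $S$ is the identity. Let $P_1$ have density proportional to $e^{-|s|}/(1+s^4)$, and let $dQ_1/dP_1$ be proportional to $e^{-S}$. Let $P_2$ be Gaussian with variance $1$ and mean $c<E_{Q_1}[S]-1$.

At the price $\pi(S)=c+1$, agent 2 sells one unit. Agent 1 minimizes $\theta\pi(S)+\ln E_1[e^{-\theta S}]$, which is finite exactly on $[-1,1]$. Its left derivative at $1$ is $\pi(S)-E_{Q_1}[S]<0$, so agent 1 buys one unit. This is an equilibrium in which $\pi_1^s(S)\ne0$.

**6. Comparison with existing literature.**

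6.1. *Finitely many securities.* Suppose that $\dim\mathcal X<\infty$. The map $z\mapsto(z_i,\pi(z_i))_i$ sends the trades with sum zero onto a finite-dimensional, hence closed, subspace of $\prod_i(L^0(P_i)\times\mathbb R)$. The limit of an equilibrium is therefore realized by actual portfolios that clear the market at zero cost, and Definition 2 is the classical one. With equivalent beliefs, boundedness in probability is ordinary boundedness modulo null payoffs. So (NA) and (NUA) are the conditions found in [7, 17, 20].

6.2. *Infinitely many securities.* In [5, 6, 8, 9], allocations are sought in a space $L^p$ fixed in advance. With unrestricted beliefs, such a space is too small. For two agents with $u_i(x)=1-e^{-x}$ and zero endowments, (10) forces $x_1=\frac12\ln r_{12}+\text{const}$, which need not be $P$-integrable.

The estimate (11) tells us when a smaller space suffices. For instance, suppose that all $r_{ij}$ are bounded and all $\tau_{ij}$ are infinite. Then $\Lambda=(0,\infty)^m$, and the equilibrium wealths are dominated by a multiple of $1+|\bar e|$.

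For exponential utilities, the complete-market equilibrium of Example 16 is known explicitly; see [1]. Kramkov [12] gives a necessary and sufficient condition for existence when consumption is nonnegative, so that allocations are bounded by the aggregate endowment. Liebrich [14] obtains optimal allocations for risk measures with different beliefs when the likelihood ratios are simple functions. Preferences outside expected utility are not covered by our results.

**7. Which utility functions?** We now fix the utility functions and let all the other data vary.

THEOREM 19. *Let $u_1,\dots,u_m$ be given.*

1. (NA) *implies the existence of an equilibrium in every economy with these utility functions if and only if every $u_i$ satisfies* (RAE).
2. (NA) *implies the existence of an equilibrium in every complete market with regular endowments if and only if every $\Psi_{ij}$, $i\ne j$, satisfies $\Delta_2$.*

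*In both cases, there are counterexamples with countably many states and bounded endowments whenever the condition fails.*

PROOF. Sufficiency is contained in Theorem 9 and Corollary 15.

*Necessity in item 1.* We build a single-agent counterexample of the kind introduced in [13, 19] and use the other agents to enforce its prices. The beliefs in this construction are not equivalent.

Suppose that $u=u_1$ fails (RAE). There are $\xi_n$, all of the same sign $\sigma$, such that $|\xi_n|\to\infty$ and $2u(\xi_n)-u(2\xi_n)=o(|u(2\xi_n)|)$. Take $s_n\in\partial u(\xi_n)$. Since $u(2\xi_n)\le u(\xi_n)+s_n\xi_n$,
$$0\le\Phi(s_n)=u(\xi_n)-s_n\xi_n\le2u(\xi_n)-u(2\xi_n).$$
Thus $s_n\xi_n\sim u(2\xi_n)/2$ and $\Phi(s_n)=o(s_n|\xi_n|)$. By strict concavity, $\Phi(s_n)\ge u(\sigma)-\sigma s_n\ge c>0$ for large $n$. Passing to a subsequence, we may assume that
$$|\xi_n|\ge2^n,\qquad c\le\Phi(s_n)\le4^{-n}s_n|\xi_n|.$$

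Put $q_n\triangleq(1+\sigma2^{-n})s_n$. For all $n$ from some $n_0$ on, $q_n$ lies between $s_n$ and $\partial u(0)$. So $q_n\in\partial u(\eta_n)$ for some $\eta_n$ with $\sigma\eta_n\ge0$, and
$$\Phi(q_n)+2^{-n}s_n|\eta_n|=u(\eta_n)-s_n\eta_n\le\Phi(s_n).$$
Let $\Omega=\{0\}\cup\{n\ge n_0\}$. Define $P_1(\{0\})=0$ and $P_1(\{n\})=\kappa/(s_n|\xi_n|)$, where $\kappa$ is the normalizing constant. The last two displays show that $P_1$ is well defined and that $q$, $q\eta$ and $\Phi(q)$ belong to $L^1(P_1)$. For $t>0$,
$$P_1(\{n\})\,\Phi(tq_n)\ge P_1(\{n\})\,(s_n-tq_n)\xi_n\to\kappa\sigma(1-t).$$
Therefore
$$\Phi(tq)\in L^1(P_1)\ \Rightarrow\ \sigma(t-1)\ge0.\tag{18}$$

Set $y=E_1[q]$ and $dQ/dP_1=q/y$. Let $\mathcal X$ consist of the bounded $z$ with $z(0)=E_Q[z]$. Give agent 1 the constant endowment $e_1=E_Q[\eta]+\sigma$. For $i\ge2$, let $e_i=0$ and let $P_i$ be the point mass at $0$.

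The price system $\pi_0(z)=z(0)$ verifies (NA). This is clear for $i\ge2$. For agent 1, it follows from Lemma 4(b) and the identity
$$U_1(z)-y\pi_0(z)=E_1[R(e_1)]-E_1[R(e_1+z)].$$

Suppose that an equilibrium exists. Proposition 7 for agent 2 shows that its price system is $\pi_0$. Every bounded function on $\{n\ge n_0\}$ extends to an element of $\mathcal X$, so the probability that Proposition 7 assigns to agent 1 is $Q$. The final wealth $x$ of that agent then satisfies $tq\in\partial u(x)$ and $\Phi(tq)\in L^1(P_1)$ for some $t>0$. By (18), $\sigma x\le\sigma\eta$. But (5) gives $E_Q[x]=e_1=E_Q[\eta]+\sigma$, a contradiction.

*Necessity in item 2.* Suppose that $\Psi=\Psi_{kl}$ fails $\Delta_2$. We claim that there are $t_n<\tau_{kl}$ such that $\beta_n\triangleq b_{kl}(t_n)\ge1$ and
$$\Psi((1+1/n)^2t_n)\ge2^nt_nu_k(\beta_n).\tag{19}$$
If $\tau_{kl}<\infty$, take $t_n$ so close to $\tau_{kl}$ that $\beta_n\ge1$ and the left-hand side is infinite. Otherwise, $\Psi$ is finite, and the failure of $\Delta_2$ gives arbitrarily large $t$ with $\Psi((1+1/n)t)\ge n2^n\Psi(t)$. Then $t_n=t/(1+1/n)$ satisfies (19), by (8).

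On $\Omega=\{1,2,\dots\}$, put $x_k(n)=\beta_n$, $x_l(n)=-\beta_n$ and $x_i=0$ for the other agents. The first-order condition for (7) allows us to choose $s_i(n)\in\partial u_i(x_i(n))$ with $s_l(n)=t_ns_k(n)$. Define
$$p_n\triangleq\frac{2^{-n}s_k(n)}{u_k(\beta_n)},\qquad\nu_i(n)\triangleq\frac{p_n}{s_i(n)}.$$
By concavity, $p_n\le p_n\beta_n\le2^{-n}$. Each $\nu_i$ is a finite measure, because $\nu_k(n)\le2^{-n}/u_k(1)$ and $s_i(n)\ge D^+u_i(0)$ for $i\ne k$. Set $\lambda_i=\nu_i(\Omega)$ and $P_i=\nu_i/\lambda_i$.

The vector $x$ satisfies (10). Moreover, $\nu_k(n)u_k(\beta_n)=2^{-n}$ and $\nu_l(n)|u_l(-\beta_n)|\le p_n\beta_n$. So $x$ is a $\lambda$-allocation of $0$, and $\lambda\in\Lambda$. On the other hand, $\nu_k(n)/\nu_l(n)=t_n$, so for every $t>1$,
$$\lambda_lG_{kl}(t\lambda_k/\lambda_l)=\sum_n\nu_l(n)\Psi(tt_n)=\infty,$$
since the terms are eventually at least $1$ by (19). By (9), $\lambda$ is not interior to $\Lambda$.

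Theorem 14 now provides bounded endowments without an equilibrium. For these endowments, (NA) holds by Corollary 12 and Theorem 8. □

REMARK 20. The two conditions are different. By Theorem 19, (RAE) for all agents implies $\Delta_2$ for all pairs. The converse fails: in Example 17, take $\alpha_i^+<1=\alpha_i^-$ for every $i$.
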